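\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mM}{\mathcal M}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\disc}{disc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}

\begin{document}

\title[Maximal root types via tangent conics]{Maximal root types on Enriques surfaces in odd characteristic via tangent conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

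\begin{abstract}
We give a short proof of Sch\"utt's classification of the $\Q_\ell$-cohomology projective planes
which arise from Enriques surfaces in odd characteristic.
An isotropic vector of minimal degree replaces the case-by-case lattice theory,
and the families appear as conics tangent to the branch curves of extremal rational elliptic surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

An Enriques surface has Picard number $10$, so an ADE-configuration of smooth rational curves on it has rank at most $9$.
Contracting a configuration of rank $9$ produces a normal surface with numerically trivial canonical class
and the Betti numbers of $\PP^2$.
Over the complex numbers, Hwang, Keum and Ohashi \cite{HKO} narrowed the singularities down to 31 types.
Sch\"utt then determined all families, first in characteristic zero \cite{S-0}
and subsequently in odd characteristic \cite{S-odd}.
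Shimada \cite{Shimada} classified the complex configurations of every rank by a machine computation with lattices.

This paper gives a new proof of the main result of \cite{S-odd}.
We write $\mM_R$ for the moduli stack of Enriques surfaces together with a configuration of type $R$.

\begin{Theorem}[Sch\"utt]
\label{thm}
Over an algebraically closed field of characteristic $p>5$,
exactly 31 root types of rank $9$ are supported on Enriques surfaces.
For $p=5$ there are 30, since $2A_4+A_1$ is missing.
For $p=3$ there are 28, since $A_3+3A_2$, $A_5+A_2+2A_1$ and $E_6+A_2+A_1$ are missing.
For every type $R$ which occurs:
\begin{enumerate}[(i)]
\item $\mM_R$ has pure dimension one;
\item $\mM_R$ has at most three irreducible components;
for $R=A_7+2A_1$ it has exactly three, and their generic members have pairwise non-isomorphic K3 covers;
\item each component is the closure of a family of Enriques surfaces over an open subset of the affine line over $\F_p$;
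\item these families are given explicitly by Tables \ref{T2} and \ref{T3}.
\end{enumerate}
\end{Theorem}

We retain the basic strategy of \cite{S-0, S-odd}:
find an elliptic fibration with extremal Jacobian and a smooth rational bisection,
and invert it by the base change construction of Kond\=o \cite{Kondo} (see also \cite{HS, Martin}).
Both steps become much shorter.

In \cite{S-odd}, discriminant forms first single out 38 candidate types.
Each is assigned its own isotropic vector, and a further case analysis follows the nine curves
through the reflections which make this vector nef.
We need neither candidates nor gluing data.
An isotropic vector of minimal degree is nef from the outset, and it meets just one of the nine curves.
Minimizing the degree is the idea behind the function $\Phi$ of \cite{CD},
and Vinberg's chamber was applied to ADE-configurations in \cite{Shimada}.
Our point is that the two together produce the required fibration for all types at once.

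The equations are obtained in \cite{S-odd} by solving for a section, type by type.
We read them off from the trigonal branch curve of the Jacobian,
a point of view familiar from Degtyarev's work on plane sextics \cite{Deg}.
Fourteen cases are then settled by a single construction, a conic through a double point which is tangent elsewhere.
The two most laborious types, $2A_4+A_1$ and $4A_2+A_1$, each come down to three linear equations.
A dimension bound spares us the study of special members.
We use no result of \cite{S-0, S-odd}, no classification in characteristic zero and no computer algebra.

Section \ref{s:set} collects standard facts and proves the dimension bound.
The fibration is constructed in Section \ref{s:ell} and translated into conics in Section \ref{s:bc}.
Section \ref{s:res} lists the Jacobians, and Section \ref{s:fam} determines the conics.
We count components and finish the proof in Section \ref{s:comp}.

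\section{Set-up}
\label{s:set}

Let $K$ be algebraically closed of characteristic $p>2$, and let $Y$ be an Enriques surface over $K$.
We write $X$ for its K3 cover and $\tau$ for the covering involution.
Root lattices are negative-definite, and we put $D_2=2A_1$, $D_3=A_3$.
The following facts can be found in \cite{CD}.

The lattice $\Num(Y)$ is isometric to $U+E_8$,
and the irreducible curves of negative square are the smooth rational curves, or $(-2)$-curves.
A primitive nef isotropic class $F$ is a half-fiber of an elliptic fibration $|2F|$.
This has exactly two double fibers, each smooth or multiplicative.
Its Jacobian $J$ is a rational elliptic surface with the same Kodaira types.
The surface $X$ is the normalized base change of $Y$ by the double cover of $\PP^1$ branched at the double fibers.
A half-fiber of type $I_n$, $n>0$, is covered by a cycle $I_{2n}$ which $\tau$ rotates by a half turn.
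Finally $H^0(T_Y)=H^2(T_Y)=H^2(\mathcal O_Y)=0$ and $h^1(T_Y)=10$.

A \emph{pair of type $R$} consists of $Y$ and a set $C$ of nine $(-2)$-curves on $Y$
whose dual graph is the Dynkin diagram of $R$.
Adding a suitable positive rational combination of these curves to an ample class,
we obtain a class orthogonal to $C$.
Let $h$ be the primitive class on its ray. Then
\begin{equation}
\label{eq:h}
h^2>0, \qquad h.D>0 \quad\text{for every irreducible curve } D\notin C.
\end{equation}
If $Z$ is the sum of the positive roots of $R$, then $Nh-Z$ is ample for $N\gg0$
and preserved by isomorphisms of pairs.
Hence the pairs form a Deligne--Mumford stack $\mM_R$, locally of finite type over $\F_p$.

\begin{Lemma}
\label{lem:dim}
Every irreducible component of $\mM_R$ has dimension at least one.
\end{Lemma}

\begin{proof}
The universal deformation of $Y$ has a smooth base of dimension $10$, and all line bundles extend to it.
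The normal bundle of a $(-2)$-curve has $h^0=0$ and $h^1=1$, so the curve persists along a locus cut out by one equation.
Thus the complete local rings of $\mM_R$ are defined by nine equations in ten variables.
\end{proof}

\begin{Convention}
\label{conv}
By Lemma \ref{lem:dim}, discarding finitely many isomorphism classes of pairs does not lose any component.
We shall do so freely. In particular, a type with only finitely many pairs does not occur at all.
\end{Convention}

\section{Root types and elliptic fibrations}
\label{s:ell}

\subsection{An isotropic vector of minimal degree}

\begin{Proposition}
\label{prop:F}
For every pair $(Y,C)$ there are a half-fiber $F$ and a curve $B\in C$ such that $F.B=1$
and $F$ is orthogonal to the other eight curves. Moreover, one of the following holds:
\begin{enumerate}
\item $B$ is an end of a summand $A_m$, $m\geq1$;
\item $R=D_{k_1}+\dots+D_{k_r}$ with $k_1\geq\dots\geq k_r\geq2$,
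and deleting $B$ turns $D_{k_1}$ into $D_{k_1-1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $W$ be the group generated by the reflections in all $(-2)$-vectors of $\Num(Y)$.
By Vinberg \cite{Vinberg}, the simple roots of any chamber of $W$ form a basis $e_1,\dots,e_{10}$
whose diagram is the chain $e_2,\dots,e_{10}$ with $e_1$ attached to $e_4$.
Choose a chamber whose closure contains $h$, so that $h.e_i\geq0$ for all $i$.
The null vector $\varphi$ of $\tilde E_8=\{e_1,\dots,e_9\}$ has $\varphi.e_{10}=1$, so it lies in the same closed chamber.
Hence $w\varphi-\varphi$ is a non-negative combination of the $e_i$ for every $w\in W$, and
\begin{equation}
\label{eq:min}
h.w\varphi\geq h.\varphi .
\end{equation}

The roots orthogonal to $h$ form a finite root system, with basis those $e_i$ which are orthogonal to $h$.
It contains $C$ and thus has rank $9$. So exactly one $e_k$ is missing, and $k\neq10$.
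Let $\Sigma$ be the irreducible component containing $e_{10}$; the other components are orthogonal to $\varphi$.
From the diagram, $\Sigma$ is of type $A_m$ with $e_{10}$ at an end, or $k=2$ and $\Sigma=D_9$.

In the first case $m$ curves of $C$ lie in $\Sigma$.
As roots $\varepsilon_i-\varepsilon_j$ they form a spanning tree on the $m+1$ indices, so they generate $\Sigma$.
They are therefore a system of simple roots, and some $w\in W(\Sigma)$ maps the standard one to it.
Put $F=w\varphi$ and $B=we_{10}$.

In the second case the nine curves are independent roots $\pm\varepsilon_i\pm\varepsilon_j$.
They connect the nine indices into blocks, and generate $D_k$ on a block of size $k$; here $k\geq2$.
A largest block has size $k\geq3$ because $9$ is odd.
After a signed permutation of the coordinates, its curves are
$\varepsilon_1-\varepsilon_2,\dots,\varepsilon_{k-1}-\varepsilon_k,\varepsilon_{k-1}+\varepsilon_k$.
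Intersection with the vectors in $W(\Sigma)\varphi$ gives all coordinate functions on $D_9$, with both signs.
Let $F$ give the coefficient of $\varepsilon_1$, and let $B=\varepsilon_1-\varepsilon_2$.

In both cases $F\in W\varphi$ has the stated intersection numbers, and $h.F=h.\varphi$.
Suppose that $F.D<0$ for a $(-2)$-curve $D$. Then $D\notin C$,
so by \eqref{eq:h} the reflected vector $F+(F.D)D$ has smaller degree than $F$.
This contradicts \eqref{eq:min}. Hence $F$ is nef.
\end{proof}

\subsection{The singular fibers}

The eight curves in $C\setminus\{B\}$ are fiber components of $|2F|$.
They omit at least one component of each reducible fiber, and for rank reasons exactly one.
Thus $J$ is \emph{extremal}: its root type $R_J$ has rank $8$, and $\MW(J)$ is finite.
Since the Euler number is $12$, there are at most four reducible fibers.

The double cover $B\to\PP^1$ is branched at the two double fibers and hence nowhere else.
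So $B$ meets any other fiber transversally in two points, both on simple components.
We call a fiber \emph{marked} if it contains a neighbor of $B$ in $C$.

\begin{Proposition}
\label{prop:cases}
We can choose $F$ and $B$ so that one of the following holds.
\begin{enumerate}
\item[(I)] No fiber is marked, and $R=R_J+A_1$.
\item[(A)] One fiber is marked, and $B$ enlarges the corresponding summand $A_n$ of $R_J$ to $A_{n+1}$.
\item[(D)] One fiber is marked, and $B$ enlarges the corresponding summand $D_n$ of $R_J$ to $D_{n+1}$.
Listing this summand first, $R_J$ is one of
\[
D_8,\quad D_6+2A_1,\quad D_5+A_3,\quad D_4+D_4,\quad D_3+A_3+2A_1.
\]
\item[(D$'$)] $R=3A_3$, and $B$ is the middle curve of a summand.
Either $R_J=2A_3+2A_1$ and both $I_2$ fibers are marked,
or $R_J=D_5+A_3$, the $I_1^*$ fiber is marked and the $I_4$ fiber is double.
\end{enumerate}
\end{Proposition}

\begin{proof}
Consider a reducible fiber containing at most one neighbor of $B$.
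Either it is double, hence a cycle, or $B$ meets the omitted component.
In both situations the omitted component is simple,
so the curves of $C$ in this fiber form the corresponding summand of $R_J$.
The first alternative of Proposition \ref{prop:F} therefore gives (I) or (A).
In the second alternative, $(k_1,\dots,k_r)$ is one of
\[
(9),\ (7,2),\ (6,3),\ (5,4),\ (4,3,2),\ (5,2,2),\ (3,3,3),\ (3,2,2,2).
\]
The first five give (D), while $(5,2,2)$ would require five reducible fibers.

For $k_1=3$, the curve $B$ has two neighbors $a,a'$, both isolated in $C\setminus\{B\}$.
If they lie in one fiber, then they are leaves attached to its omitted component $\Theta$.
This fiber is then of type $I_n^*$ and contributes $2A_1+D_{n+2}$ to $C\setminus\{B\}$.
Hence $(3,2,2,2)$ always requires at least five reducible fibers,
and $(3,3,3)$ leads to $R_J=2A_3+2A_1$ or $R_J=D_5+A_3$.
In the latter case $a+B+a'+\Theta$ is a cycle $I_4$.
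It has degree one on the middle curve $B'$ of the $A_3$ inside $I_1^*$, and degree zero on the rest of $C$.
Replacing $F$ by this cycle and $B$ by $B'$, we arrive at a fibration with a double $I_4$ fiber.
\end{proof}

\section{Base change construction}
\label{s:bc}

\subsection{Conics}

Write a rational elliptic surface as
\[
J:\quad y^2=f(t,x)=x^3+a_2x^2+a_4x+a_6,\qquad \deg a_i\leq i.
\]
Polynomials in $t$ are regarded as binary forms of the appropriate degree;
over $t=\infty$ we use $x/t^2$ in place of $x$.
The branch curve $T=\{f=0\}$ lies on the quadric cone with coordinates $(1:t:t^2:x)$.
Its singular points correspond to the reducible fibers and have the same ADE-types.
We call such a point marked if its fiber is.

By a \emph{conic} we mean a curve $\Gamma=\{x=\xi(t)\}$ with $\xi$ a quadratic form.
If $\Gamma\not\subset T$, the intersection multiplicities of $\Gamma$ and $T$
are the vanishing orders of the sextic form $f(t,\xi)$.

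\begin{Definition}
A \emph{datum} $(J,\xi,g)$ consists of $J$, a conic, and a quadratic form $g$ with distinct zeros, taken up to scalars, such that
\begin{equation}
\label{eq:gb}
f(t,\xi)=g\,b^2
\end{equation}
for some quadratic form $b$, possibly zero.
At each zero $t_0$ of $g$ we require that the fiber is smooth,
or that it is multiplicative and $\xi(t_0)$ is the double root of $f(t_0,x)$.
\end{Definition}

If $b\neq0$, then $\xi$ determines $g$.
The next statement is Kond\=o's construction \cite{Kondo}, extended to odd characteristic in \cite{S-odd, Martin}.
Galois descent gives a brief proof.

\begin{Proposition}
\label{prop:bc}
Isomorphism classes of data correspond bijectively to isomorphism classes of triples $(Y,F,B)$,
where $F$ is the class of a half-fiber and $B$ is a $(-2)$-curve with $F.B=1$.
The zeros of $g$ locate the double fibers.
\end{Proposition}

\begin{proof}
Given a triple, write $K(B)=K(t,\sqrt g)$, with Galois involution $\sigma$ over $K(t)$.
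On $X$, the curve $B$ splits into disjoint sections $O$ and $P=\tau(O)$.
Taking $O$ as origin identifies $X$ with the minimal model of the base change of $J$.
Since the generic fiber of $Y$ is a torsor under that of $J$, we have
\[
\tau=t_P\circ\sigma,
\]
where $t_P$ is translation by $P$. Now $\tau^2=1$ gives $\sigma P=-P$, so $P=(\xi,b\sqrt g)$ with $\xi,b\in K(t)$.
The Weierstrass equation stays minimal under the base change, because $J$ is semi-stable at the zeros of $g$.
As $P$ is disjoint from $O$, it follows that $\xi$ is a quadratic form, and then so is $b$.
Over a singular double fiber, $P$ and $O$ meet different components, so $P$ passes through the node of the Weierstrass cubic.

Conversely, a datum defines an elliptic K3 surface $X$ with disjoint sections $O,P$ and an involution $\tau=t_P\circ\sigma$.
Fixed points can only lie over the zeros of $g$.
On a smooth fiber there, $\tau$ is a non-trivial translation.
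On a fiber $I_{2n}$, the involution $\sigma$ is trivial on the identity component and hence preserves all components and nodes.
The section $P$ meets a non-identity component, which is the opposite one because $\sigma P=-P$.
So $\tau$ rotates the cycle by a half turn.
Thus $\tau$ acts freely, $Y=X/\tau$ is an Enriques surface, and the image of $O$ is the required curve $B$.
The two constructions are mutually inverse.
\end{proof}

\subsection{Recovering the configuration}

On a fiber which is not double, $B$ meets the same components as $O$ and $P$.
These are given by Tate's algorithm \cite[IV.9]{Sil}.
They differ exactly when $\Gamma$ contains the singular point of $T$ on this fiber.
Let $\mu$ be the intersection multiplicity of $\Gamma$ and $T$ at that point.
On a fiber $I_{n+1}$, the two components have distance $\frac12\min(\mu,n+1)$.
On a fiber $I_n^*$, they have a common neighbor exactly when $\Gamma$ is tangent to a simple line of the tangent cone of $T$.

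\begin{Lemma}
\label{lem:dict}
Fix $J$ and marked points as in one of the cases of Proposition \ref{prop:cases}.
A datum comes from a pair in this case if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item $\Gamma$ contains the marked points, and any unmarked singular point on $\Gamma$ lies over a zero of $g$.
\item At a marked point where $g\neq0$, we have $\mu=2$ if the point is $A_n$, $n\geq3$, in case {\rm(A)};
we have $\mu\geq4$ if it is $A_3$ in case {\rm(D)};
and $\Gamma$ is tangent to a simple line of the tangent cone if it is $D_n$, $n\geq4$.
\item In case {\rm(D$'$)} with $R_J=D_5+A_3$, the form $g$ vanishes at the $I_4$ fiber.
\end{enumerate}
If at most one point is marked, the datum determines the pair up to isomorphism.
\end{Lemma}

\begin{proof}
Necessity follows from the preceding description and the definition of a datum.
Conversely, we have to omit one component from each reducible fiber.
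In an unmarked fiber, this is the component met by $B$.
In a marked fiber which is not double, it is either of the two components met by $B$;
the exception is the $I_1^*$ fiber in (D$'$), where it is their common neighbor.
In a marked double fiber, it is a neighbor of the component met by $B$, or the opposite component in case (D).
In each case we obtain type $R$.

The involution $t_P\circ(-1)$ of $X$ commutes with $\tau$ and exchanges $O$ and $P$.
On $Y$ it therefore exchanges the two choices in each marked fiber where there are two.
\end{proof}

\section{Extremal rational elliptic surfaces}
\label{s:res}

By Lang's classification \cite{Lang1, Lang2}, summarized in \cite[Appendix]{JLR},
an extremal rational elliptic surface in odd characteristic is either in Table \ref{T1} or given by one of
\begin{equation}
\label{eq:iso}
f=x^3+tx;\qquad f=x^3+t,\ \ x^3+t^2\quad(p\neq3);\qquad f=x^3+x+t\quad(p=3).
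\end{equation}
Each curve $T$ in the table has at most one component which is not a conic.
We denote it by $T'$ and record a parametrization, which is verified by substitution.

\begin{table}[ht!]
\small
\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{|l|l|l|l|}
\hline
R_J & f & T':\ (t(z),x(z)) & \text{points of type } A\\
\hline\hline
E_8 & x^3+x^2-t & (z^3+z^2,\ z) & \\
E_6+A_2 & x^3+(x+t)^2 & (z^3+z^2,\ -z^2) & (0,0)\\
A_8 & x^3+\frac14(tx+1)^2 & (z^2+\frac2z,\ -\frac1{z^2}) & (\infty,0)\\
2A_4 & x^3+tx^2+\frac14((1+t)x+t)^2 & \big(\frac{z^2(1+z)}{1-z},\ \frac{-z^2}{(1-z)^2}\big) & (0,0),\ (\infty,0)\\
4A_2\ (p\neq3) & x^3+\frac14(3tx+t^3-27)^2 & (z^2+\frac2z,\ -(z^2-\frac1z)^2) & (\sqrt[3]{27},0),\ (\infty,-1)\\
\hline
D_8 & x(x^2-tx+1) & (z+\frac1z,\ z) & \\
E_7+A_1 & x(x^2+x-t) & (z^2+z,\ z) & (0,0)\\
A_7+A_1 & x(x^2+(t^2+2)x+1) & (z-\frac1z,\ -z^2) & (\infty,0),\ (0,-1)\\
D_5+A_3 & x((x+t)^2+x) & (z^2+z,\ -z^2) & (0,0)\\
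A_5+A_2+A_1 & x(x^2+(1+6t-3t^2)x-16t^3) & \big(\frac{z(1+z)}{1-3z},\ \frac{16z^3}{(1-3z)^2}\big) & (0,0),\ (-1,4),\ (\infty,0)\\
\hline
D_6+2A_1 & x(x-1)(x-t) & & (0,0),\ (1,1)\\
2A_3+2A_1 & x(x-1)(x-t^2) & & (0,0),\ (\infty,0),\ (\pm1,1)\\
2D_4 & x(x^2+2\lambda tx+t^2),\ \lambda^2\neq1 & & \\
\hline
\end{array}
$$
\caption{Extremal rational elliptic surfaces. Singular points are listed in the order of the summands.
Those of type $D$ or $E$ lie at $(\infty,0)$, and for $2D_4$ also at $(0,0)$.}
\label{T1}
\end{table}

All points of type $A$ in the table lie on multiplicative fibers, with one exception:
for $p=3$, the point $A_1$ of $A_5+A_2+A_1$ lies on a fiber of type $III$.
We also note that for $p=5$, the surface $2A_4$ has a fiber of type $II$ at $t=2$.

Singular points of the same type are permuted transitively by automorphisms.
On the base, these act by $t\mapsto-1/t$ for $2A_4$, by the tetrahedral group of the Hesse pencil for $4A_2$,
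by $t\mapsto1-t$ for $D_6+2A_1$, by $t\mapsto-t$ and $t\mapsto1/t$ for $2A_3+2A_1$, and by $t\mapsto1/t$ for $2D_4$.
For $2D_4$, the equation can be arranged so that any given component of $T$ is $x=0$.

The following observation takes care of the open conditions in the definition of a datum.

\begin{Lemma}
\label{lem:gen}
Fix an extremal $J$ and a non-constant irreducible one-parameter family of conics satisfying \eqref{eq:gb} with $b\neq0$.
Assume that its only base points on $T$ are the marked points, and that $\mu$ is generically even there.
Then the general member is a datum which avoids the unmarked singular points, and the zeros of $g$ move.
\end{Lemma}

\begin{proof}
If $g$ is a square, then $\xi$ is the $x$-coordinate of one of the finitely many sections of $J$.
So $g$ has distinct zeros in general.
A constant zero of $f(t,\xi)$ gives a base point on $T$.
It thus lies under a marked point, has even order, and is not a zero of $g$.
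\end{proof}

\section{One-dimensional families}
\label{s:fam}

We now determine the data of Lemma \ref{lem:dict}, up to finitely many.
The result is displayed in Tables \ref{T2} and \ref{T3}.
The Jacobians are taken from Table \ref{T1}; those in \eqref{eq:iso} are dealt with in \ref{ss:iso}.
Since the Jacobian of type $2D_4$ varies in a family, we shall not discard any data for it.

\subsection{Conics contained in $T$}
\label{ss:tors}

Assume that $b=0$. Then $\Gamma$ is a component of $T$, and $g$ remains to be chosen.
Here $\mu=\infty$, so Lemma \ref{lem:dict} forces $g$ to vanish at every singular point on $\Gamma$,
except at marked points of type $A_1$ and at marked points which satisfy (b) in cases (D) and (D$'$).
A forced zero must lie under a multiplicative fiber, and two forced zeros determine $g$.

In particular, a point of type $D$ or $E$ on $\Gamma$ has to be marked and to satisfy (b).
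This excludes $D_8$, $E_7+A_1$ and $2D_4$.
For $D_6+2A_1$ it leaves only $x=t$, which has two forced zeros.
The remaining conics are as follows.
$$
\begin{array}{|l|l|l|l|}
\hline
R_J & \Gamma & \text{singular points on }\Gamma & \text{marking with only one forced zero}\\
\hline
A_7+A_1 & x=0 & A_7 & \text{none, or } A_7\\
A_5+A_2+A_1 & x=0 & A_5,\ A_1 & A_1\\
D_5+A_3 & x=0 & D_5,\ A_3 & D_5, \text{ in case (D) or (D$'$)}\\
2A_3+2A_1 & x=0 & A_3,\ A_3 & A_3, \text{ in case (D)}\\
2A_3+2A_1 & x=1 \text{ (or } t^2) & A_3,\ A_1,\ A_1 & \text{both } A_1\\
\hline
\end{array}
$$
In each line the second zero of $g$ is a free parameter.
These families appear in the tables in the form $[\xi;g]$. From now on we assume $b\neq0$.

\subsection{Cases (D) and (D$'$): pencils}
\label{ss:pencil}

In case (D), place the marked point at $t=\infty$. Then $\Gamma$ has a prescribed tangent there.
At a triple point this is condition (b).
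At a point $A_3$ we have $\mu>2$, by (b) or, if $g$ vanishes, because $\mu$ is odd.
So $\Gamma$ lies in the pencil
\[
\xi=t+\lambda\quad(D_8,\ D_6+2A_1),\qquad \xi=\lambda\quad(D_5+A_3,\ 2A_3+2A_1).
\]
In each pencil, $f(t,\xi)$ generically has degree $2$ in $t$.
Hence $\mu=4$, equation \eqref{eq:gb} holds, and Lemma \ref{lem:gen} applies.
For $2D_4$ we normalize the tangent to be that of $x=0$.
Then $\xi$ is a non-zero constant, and rescaling $(t,x)$ gives $\xi=1$ and $g=t^2+2\lambda t+1$.
This is a datum for every $\lambda^2\neq1$.

In case (D$'$) with $R_J=2A_3+2A_1$, the conics through both nodes form the pencil $\xi=1+\lambda(t^2-1)$.
Here $f(t,\xi)=\lambda(\lambda-1)\,\xi\,(t^2-1)^2$, so $g=\xi$ and Lemma \ref{lem:gen} applies again.
For $R_J=D_5+A_3$, the conic $\xi=\lambda$ has to pass through $(0,0)$ by (c), which brings us back to $b=0$.

\subsection{Case (A): conics through a double point}
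\label{ss:A}

In this subsection $J$ may be any extremal surface.
Let $q$ be a point of type $A_n$ on $T$, lying over $t_0$.
Let $z$ be a smooth point of $T$ with $t(z)\neq t_0$ at which $T$ is transversal to the fiber.
There is a unique conic $\Gamma_z$ through $q$ which is tangent to $T$ at $z$.
If $m=x'(z)/t'(z)$ is the slope, then
\begin{equation}
\label{eq:Gz}
\Gamma_z:\quad \xi=x(z)+m\,(t-t(z))+\kappa\,(t-t(z))^2,
\end{equation}
where $\kappa$ is fixed by the linear condition $q\in\Gamma_z$.
This conic satisfies \eqref{eq:gb}, with $b$ vanishing at $t_0$ and $t(z)$.

\begin{Proposition}
\label{prop:A}
\begin{enumerate}
\item Consider the data with $b\neq0$ and $q\in\Gamma$ for which all other singular points on $\Gamma$ lie over zeros of $g$.
Up to finitely many, either $\Gamma=\Gamma_z$ for some $z$, or $n\geq3$ and $\mu=4$ at $q$.
\item Let the fiber at $t_0$ be multiplicative, and let $T_1$ be a component of $T$ other than a conic through $q$.
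Then the $\Gamma_z$, $z\in T_1$, form a non-constant family without further base points on $T$, and generically $\mu=2$ at $q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Since $\mu\geq2$, one zero of $b$ is $t_0$. Let $t_1$ be the other one.
If $t_1\neq t_0$ and $\Gamma$ meets $T$ over $t_1$ in a smooth point $z$, then $\Gamma=\Gamma_z$.
If that point is singular, then $g(t_1)=0$, so it is a double point met with multiplicity $3$.
This leaves at most two tangent directions there, and each determines $\Gamma$.

If $t_1=t_0$, then $\mu\in\{4,5\}$. This is impossible at a cusp $A_2$.
If $n=1$ or $\mu=5$, then $\xi$ agrees with one of the Puiseux roots of $f$ at $t_0$ up to terms of order greater than two.
Again this leaves finitely many conics.

(2) If $\Gamma_z$ were constant, it would equal $T_1$.
Suppose that there is a further base point on $T$, over $t_1\neq t_0$,
or that generically $\mu\geq3$, in which case the tangent at $q$ is constant and we put $t_1=t_0$.
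Let $\ell_i$ be a linear form vanishing at $t_i$.
After a translation of $x$, the $\Gamma_z$ belong to the pencil $\xi=\lambda\ell_0\ell_1$,
and $\ell_0^2\ell_1$ divides $f(t,\xi)$ for all $\lambda$. The quotient is the cubic form
\[
r_\lambda=\lambda^3\ell_0\ell_1^2+\lambda^2a_2\ell_1+\cdots .
\]
The function $\lambda=x/(\ell_0\ell_1)$ on $T_1$ is thus non-constant of degree at most $3$.
It is ramified at the general point $z$, by the tangency. So it is inseparable, $p=3$, and $r_\lambda$ is a cube.
In characteristic $3$ the cubes form a linear subspace of the cubic forms.
Hence $\ell_0\ell_1^2$ and $a_2\ell_1$ are cubes, which gives $t_1=t_0$ and $a_2(t_0)=0$.
But then the double root $x=0$ of $f(t_0,x)$ is a triple root, and the fiber is additive.
\end{proof}

In case (A), take $q$ to be the marked point.
The second alternative in (1) violates condition (b), so only the conics $\Gamma_z$ remain.
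By (2) and Lemma \ref{lem:gen}, each component $T_1$ which is not a conic through $q$ yields one family of pairs.
We denote it by $\Gamma(T_1)$; it is parametrized by $z$, or by $t$ if $T_1$ is a conic.

The only marked point not covered by (2) is the point $A_1$ of $A_5+A_2+A_1$ for $p=3$.
There $f=x(x^2+x-t^3)$, so $m=\kappa=0$ and $\xi$ is constant.
Then $f(t,\xi)$ has degree $3$, and $g$ vanishes at the additive fiber $t=\infty$. So this family is absent.

\begin{Example}[$R=A_9$]
Here $R_J=A_8$ and $q=(\infty,0)$, so $\kappa=0$. With $m=1/(z(z^3-1))$, formula \eqref{eq:Gz} reads
$\xi=(zt-2z^3-1)/(z^2(z^3-1))$.
\end{Example}

\subsection{Case (I) with $T$ reducible}
\label{ss:red}

In case (I), a singular point on $\Gamma$ lies on a multiplicative fiber and has odd $\mu$.
By Proposition \ref{prop:A} this happens for finitely many conics only.
So we assume, here and in \ref{ss:irr}, that $\Gamma$ avoids the singular points of $T$.

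Let $f=x(x^2+a_2x+a_4)$. The forms $\xi$ and $\xi^2+a_2\xi+a_4$ are coprime,
and their product has exactly two zeros of odd order.
As in \cite{S-odd}, there are two alternatives:
\[
(\alpha)\quad \xi^2+a_2\xi+a_4\text{ is a square},\qquad\qquad (\beta)\quad \xi\text{ is a square}.
\]
If $T$ consists of three conics, then exactly one of the three quadratic factors of $f(t,\xi)$ is not a square.
Moving the corresponding conic to $x=0$, we may assume $(\alpha)$.

\emph{Alternative $(\alpha)$.} Put $\delta=a_2^2-4a_4$ and $\eta=2\xi+a_2$.
Then $\eta^2-\delta=c^2$ for some quadratic form $c$, that is, $\delta=(\eta+c)(\eta-c)$.
The two factors are coprime, since a common zero of $\eta$ and $c$ would give a singular point of $T$ on $\Gamma$.
Hence
\begin{equation}
\label{eq:alpha}
2\eta=\lambda\delta_1+\lambda^{-1}\delta_2,\qquad \delta=\delta_1\delta_2,
\end{equation}
with coprime quadratic forms $\delta_1,\delta_2$. Conversely, \eqref{eq:alpha} solves $(\alpha)$ and has no base points.

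In all our cases $\delta$ has a multiple zero.
So the factorization is unique up to order and scalars, and it exists if and only if no zero has multiplicity greater than two.
It exists for $D_8$ and $A_7+A_1$, but not for $E_7+A_1$, $D_5+A_3$ or $A_5+A_2+A_1$.
For three conics, it exists if and only if the two conics other than $x=0$ are transversal.
Up to symmetry, these are $x=0,t$ for $D_6+2A_1$ and $x=1,t^2$ for $2A_3+2A_1$, in the coordinates of Table \ref{T1}.
For $2D_4$, rescaling $(t,x)$ absorbs the parameter in \eqref{eq:alpha},
and we obtain $g=2\xi=(t-\lambda)^2-1$ with $\lambda$ as in Table \ref{T1}.
This is a datum for every $\lambda^2\neq1$.

\emph{Alternative $(\beta)$.} Now $\Gamma$ is tangent to the irreducible curve $T'$ at some point $z$.
There is exactly one square with the given value and slope at $t(z)$, namely
\[
\xi=\frac{\big(2x(z)+m\,(t-t(z))\big)^2}{4x(z)} .
\]
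The five resulting formulas are listed in Table \ref{T2}, with $\lambda=z$.
They show that there are no base points, except for $A_5+A_2+A_1$ when $p=3$.
In that case $\xi$ is constant in $t$, so $\Gamma$ contains the singular point on the additive fiber at $\infty$, and there is no family.
In all other cases Lemma \ref{lem:gen} applies.

\subsection{Case (I) with $T$ irreducible}
\label{ss:irr}

After clearing denominators, the functions $1,t,t^2,x$ on $T$ become sextic forms in $z$.
They span a four-dimensional space $V$, and the divisor $\Gamma\cap T$ is cut out by an element of $V$.
Since $\Gamma$ avoids the singular points, this divisor maps isomorphically to the zero divisor of $f(t,\xi)$.
In all five cases $z=\infty$ is a singular point. Hence \eqref{eq:gb} says that $V$ contains a monic sextic
\[
Q^2G=\sum c_iz^i,\qquad Q=z^2+uz+v,\quad G=z^2+g_1z+g_0 .
\]
Its coefficients are
\begin{align*}
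c_5&=g_1+2u, & c_4&=g_0+2ug_1+u^2+2v, & c_3&=2ug_0+(u^2+2v)g_1+2uv,\\
c_0&=v^2g_0, & c_1&=2uvg_0+v^2g_1, & c_2&=(u^2+2v)g_0+2uvg_1+v^2 .
\end{align*}
Membership in $V$ amounts to three linear equations, which we read off from Table \ref{T1}.
The first determines $g_1$. The other two are linear in $g_0$,
and the last column below gives their resultant up to a power of $2$ and a sign.
$$
\begin{array}{|l|l|l|l|}
\hline
R_J & \text{equations of } V & \Psi & \text{resultant}\\
\hline
E_8 & c_5=2,\ c_4=1,\ c_3=c_2 & u^2-u-v & \Psi\cdot(3v+(u-1)(3u-2))\\
E_6+A_2 & c_5=2,\ c_4=1,\ c_1=0 & u^2-u-v & \Psi\cdot v\,(3u-1)\\
A_8 & c_5=0,\ c_1=2c_4,\ c_3=4 & uv+2 & \Psi\cdot(u^3-1)\\
2A_4 & c_5=2,\ c_3=0,\ c_1=-2c_0 & u^2-u+uv-2v & \Psi\cdot v\,(u^2+v)\\
4A_2 & c_5=0,\ c_1=2c_4,\ c_3=2c_0-4 & uv+2 & \Psi\cdot(u^3+v^3-3uv+1)\\
\hline
\end{array}
$$
Up to sign, $\Psi$ is the numerator of $(t(z_1)-t(z_2))/(z_1-z_2)$, where $z_1,z_2$ are the roots of $Q$.
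So it vanishes exactly when the divisor of $Q$ is contained in a fiber.
This is impossible, as $\Gamma$ meets each fiber in one reduced point.
Nor can $Q$ vanish at a singular point.
This removes the factor $v=Q(0)$ for $E_6+A_2$ and $2A_4$,
and the factor $u^3+v^3-3uv+1=\prod_{\zeta^3=1}Q(\zeta)$ for $4A_2$.

Consequently there are no solutions for $4A_2$, and none for $E_6+A_2$ if $p=3$.
For $A_8$, the automorphisms $z\mapsto\zeta z$, $\zeta^3=1$, allow us to take $u=1$.
We are left with one family in each of the remaining cases:
$$
\begin{array}{|l|l|l|}
\hline
R_J & Q & G\\
\hline
E_8 & z^2+(1-3\lambda)z+\lambda(1-9\lambda) & z^2+6\lambda z+\lambda(45\lambda-8)\\
E_6+A_2 & z^2+z/3+\lambda & z^2+4z/3-2\lambda\\
A_8 & z^2+z+\lambda & z^2-2z+\lambda+3\\
2A_4 & z^2+\lambda z-\lambda^2 & z^2+2(1-\lambda)z+\lambda\\
\hline
\end{array}
$$
Expanding $Q^2G$ in the basis $1,t,t^2,x$ gives the conics in Table \ref{T2}.
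Their base points on $T$ are the roots of $Q$ or $G$ which do not depend on $\lambda$.
There is only one: for $2A_4$ we have $G(-2)=5\lambda$.
If $p=5$, this makes $g$ vanish at $t=2$, where the fiber is additive, so there is no family.
In all other cases Lemma \ref{lem:gen} applies.

\begin{table}[ht!]
\small
\renewcommand{\arraystretch}{1.55}
$$
\begin{array}{|l|c|l|}
\hline
R=R_J+A_1 & & \xi\\
\hline\hline
E_8+A_1 & & \dfrac{t^2-2\lambda(135\lambda^2-45\lambda+4)t+\lambda^3(1-9\lambda)^2(45\lambda-8)}{4\lambda^2(1-9\lambda)(2-9\lambda)^2}\rule[-14pt]{0pt}{34pt}\\
E_6+A_2+A_1\ (p\neq3) & & -(27t^2+(54\lambda+4)t-54\lambda^3)/(9\lambda+2)^2\\
A_8+A_1 & & (t^2+3\lambda t+3(\lambda^2+\lambda+1))/((\lambda-1)(\lambda+2)^2)\\
2A_4+A_1\ (p\neq5) & & -(t^2+(5\lambda^2-5\lambda+1)t+\lambda^5)/((\lambda+1)(\lambda^2-3\lambda+1)^2)\\
\hline
D_8+A_1 & \alpha & ((\lambda t+1)^2-4\lambda^2)/(4\lambda)\\
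 & \beta & \lambda(\lambda t+\lambda^2-3)^2/(4(\lambda^2-1)^2)\\
E_7+2A_1 & \beta & (t+3\lambda^2+\lambda)^2/(4\lambda(2\lambda+1)^2)\\
A_7+2A_1 & \alpha & (\lambda-1)((\lambda-1)t^2-4)/(4\lambda)\\
 & \beta & -\lambda^2(\lambda t+2)^2/(\lambda^2+1)^2\\
 & & [0;\ t-\lambda]\\
D_5+A_3+A_1 & \beta & -(t+\lambda^2)^2/(2\lambda+1)^2\\
A_5+A_2+2A_1\ (p\neq3) & \beta & 4\lambda(3t-\lambda)^2/(1+3\lambda)^2\\
\hline
D_6+3A_1 & \alpha & (t+\lambda)^2/(4\lambda)\\
2A_3+3A_1 & \alpha & 1+(\lambda(t-1)+t+1)^2/(4\lambda)\\
2D_4+A_1 & \alpha & ((t-\lambda)^2-1)/2\\
\hline
\end{array}
$$
\caption{The families in case (I). An entry $[\xi;g]$ has $b=0$; otherwise $g$ is determined by \eqref{eq:gb}.}
\label{T2}
\end{table}

\begin{table}[ht!]
\small
\renewcommand{\arraystretch}{1.2}
$$
\begin{array}{|l|l|l|l|}
\hline
R & R_J & \text{marked} & \text{families}\\
\hline\hline
E_6+A_3 & E_6+A_2 & A_2 & \Gamma(T')\\
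A_9 & A_8 & A_8 & \Gamma(T')\\
A_5+A_4 & 2A_4 & A_4 & \Gamma(T')\\
A_3+3A_2\ (p\neq3) & 4A_2 & A_2 & \Gamma(T')\\
E_7+A_2 & E_7+A_1 & A_1 & \Gamma(T')\\
A_8+A_1 & A_7+A_1 & A_7 & \Gamma(T'),\quad [0;\ t-\lambda]\\
A_7+A_2 & A_7+A_1 & A_1 & \Gamma(T'),\quad \Gamma(x=0)\\
D_5+A_4 & D_5+A_3 & A_3 & \Gamma(T')\\
A_6+A_2+A_1 & A_5+A_2+A_1 & A_5 & \Gamma(T')\\
A_5+A_3+A_1 & A_5+A_2+A_1 & A_2 & \Gamma(T'),\quad \Gamma(x=0)\\
A_5+2A_2 & A_5+A_2+A_1 & A_1 & \Gamma(T')\text{ if }p\neq3,\quad [0;\ t(t-\lambda)]\\
D_6+A_2+A_1 & D_6+2A_1 & A_1\text{ at }t=0 & \Gamma(x=1)\\
A_4+A_3+2A_1 & 2A_3+2A_1 & A_3\text{ at }t=0 & \Gamma(x=1)\\
2A_3+A_2+A_1 & 2A_3+2A_1 & A_1 & \Gamma(x=0)\\
\hline
D_9 & D_8 & D_8 & \xi=t+\lambda\\
D_7+2A_1 & D_6+2A_1 & D_6 & \xi=t+\lambda\\
D_6+A_3 & D_5+A_3 & D_5 & \xi=\lambda,\quad [0;\ t(t-\lambda)]\\
D_5+D_4 & 2D_4 & D_4\text{ at }t=\infty & \xi=1\\
D_4+A_3+2A_1 & 2A_3+2A_1 & A_3\text{ at }t=\infty & \xi=\lambda,\quad [0;\ t(t-\lambda)]\\
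\hline
3A_3 & 2A_3+2A_1 & \text{both } A_1 & \xi=1+\lambda(t^2-1),\quad [1;\ 1+t+\lambda^2(1-t)]\\
 & D_5+A_3 & D_5 & [0;\ t(t-\lambda)]\\
\hline
\end{array}
$$
\caption{The families in cases (A), (D) and (D$'$). The conics $\Gamma(\,\cdot\,)$ are given by \eqref{eq:Gz}.}
\label{T3}
\end{table}

\subsection{The remaining Jacobians}
\label{ss:iso}

\begin{Lemma}
The four surfaces in \eqref{eq:iso} give rise to finitely many pairs only.
\end{Lemma}

\begin{proof}
Only cases (I) and (A) are possible, and all singular fibers are additive.
The conic $\Gamma$ avoids the point of type $E$ at $t=\infty$, which lies on every component of $T$. Hence $b\neq0$.

We claim that the possible conics form a set of dimension at most one.
In case (A) this follows from Proposition \ref{prop:A}\,(1).
In case (I), $\Gamma$ avoids all singular points and is determined by its points of tangency over the zeros of $b$.
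If these coincide, there is at most one parameter.
If they are $(t_1,x_1)\neq(t_2,x_2)$, with slopes $m_1,m_2$, then
\[
2(x_1-x_2)=(t_1-t_2)(m_1+m_2),
\]
since $\xi$ is quadratic. This relation fails for two distinct points on a general fiber.
So it is non-trivial on each component of $T\times T$, except for the square of a conic contained in $T$.
Two tangencies with such a conic would make it equal to $\Gamma$. The claim follows.

Each of the four surfaces carries an action of $\mathbb G_m$ or $\mathbb G_a$ which moves all smooth fibers, hence the zeros of $g$.
So all orbits of data are one-dimensional, and there are only finitely many of them.
\end{proof}

\section{Component analysis}
\label{s:comp}

\subsection{The upper bound}
\label{ss:upper}

Each entry of Tables \ref{T2} and \ref{T3} is a family of data with coefficients in $\F_p(\lambda)$ or $\F_p(z)$.
By Proposition \ref{prop:bc}, it gives a family of Enriques surfaces over an open subset of the affine line over $\F_p$.
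By Lemma \ref{lem:dict}, it gives a single irreducible family of pairs,
except possibly for the two entries with two marked fibers.

For these, choosing $C$ means choosing points of $B=\{s^2=g(t)\}$ over $t=1$ and $t=-1$, up to a common sign of $s$.
For $[1;\,1+t+\lambda^2(1-t)]$ we have $g(-1)/g(1)=\lambda^2$, so the two choices correspond to $\pm\lambda$.
For $g=\xi=1+\lambda(t^2-1)$ we have $g(\pm1)=1$.
Here the map $(t,x,s)\mapsto(1/t,x/t^2,s/t)$ identifies one choice at $\lambda$ with the other choice at $1-\lambda$.
So again each entry gives a single family.

No family is constant in $\mM_R$.
Indeed, a pair gives rise to at most nine data, because $B$ and $C$ determine $F$.
For $R_J=2D_4$ the $j$-invariant varies.
Otherwise $J$ has a multiplicative fiber, so its automorphisms act on the base through a finite group, whereas a zero of $g$ moves.

By Sections \ref{s:ell}--\ref{s:fam}, the listed families contain all but finitely many pairs.
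By Lemma \ref{lem:dim}, their closures are therefore exactly the irreducible components of the $\mM_R$.
Table \ref{T2} contains 12 types and Table \ref{T3} contains 20, with only $A_8+A_1$ in common.
This makes 31 types, with the stated exceptions for $p=3,5$. No type has more than three families.

\subsection{The bound is attained}

Let $R=A_7+2A_1$. Let $X$ be the K3 cover of the generic member of one of its three families,
over an algebraic closure $\Omega$ of $K(\lambda)$.
Recall that $J$ is given by $y^2=x(x^2+(t^2+2)x+1)$, and that $\MW(J)\cong\Z/4\Z$ is generated by $(-1,t)$.
We use the height pairing and the discriminant formula from \cite[\S11]{SSh}.

\begin{Proposition}
\label{prop:three}
We have $\rho(X)=19$, and $|\disc\NS(X)|=4,16,64$ for the families $[0;\,t-\lambda]$, $(\alpha)$, $(\beta)$ respectively.
\end{Proposition}

\begin{proof}
In the first family, the reducible fibers of $X$ are $I_{16},I_2,I_2$.
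In the other two they are $I_8,I_8,I_2,I_2$, and $P$ has height $4$, as it is disjoint from $O$ and meets only identity components.
So $\NS(X)$ always contains a lattice of rank $19$ whose discriminant is a power of $2$.

Suppose that $\rho(X)>19$. Then $\rho(X)=20$ or $22$ by \cite{Artin}.
A K3 surface with $\rho=20$ in odd characteristic has a model over a finite field \cite[Thm.~3.7]{Jang}.
If $\rho(X)=22$, the discriminant group is $(\Z/p\Z)^{2\sigma_0}$ with $\sigma_0\geq1$ \cite{Artin}.
As in \cite{S-odd}, the sublattice of rank $19$ forces $2\sigma_0\leq3$.
Hence $X$ is the unique supersingular K3 surface with $\sigma_0=1$ \cite[Cor.~7.14]{Ogus}.
In both cases $X$ is defined over $K$. Its automorphisms and $(-2)$-curves are rigid, so the pair $(Y,C)$ is defined over $K$ as well.
This contradicts \ref{ss:upper}.

Torsion points of $J$ are algebraic over $K(t)$, while $g$ has a zero outside $\PP^1(K)$.
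So $X$ has the same torsion group $\Z/4\Z$ as $J$.
For the first family we obtain the discriminant $16\cdot2\cdot2/4^2=4$.
For the other two, write $P=nP_0$ modulo torsion, with $P_0$ a generator and $n>0$.
Then $P_0$ has height $4/n^2$, and the discriminant is $64/n^2$.

We first show that $n\leq2$.
The section $(-1,t)$ meets both $I_2$ fibers non-trivially.
Adding it to $P_0$ if necessary, we may assume that the $I_2$ fibers contribute at most $1/2$ to the height.
Let $P_0$ meet the $I_8$ fibers at distances $i,j\leq4$ from the identity components. Its height is at least
\[
4+2(P_0.O)-\frac{i(8-i)+j(8-j)}8-\frac12 .
\]
If $P_0.O>0$, this is at least $3/2$.
If $P_0.O=0$, the vanishing of the pairing with the two-torsion section $(0,0)$ gives $(i+j)/2\leq2$,
and the height is at least $1/2$. Hence $n^2\leq8$.

It remains to decide whether $P$ is $2$-divisible modulo torsion.
We use the parametrization $(z-1/z,-z^2)$ of $T'$.
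By $2$-descent \cite[\S15]{Cassels}, the map $(x,y)\mapsto x+z^2$ induces an injective homomorphism
from $\MW(X)/2\MW(X)$ to the square classes of $\Omega(z,\sqrt g)$.
The torsion subgroup maps onto $\{1,z^2-1\}$.
In $(\alpha)$, the conic meets $T'$ with even multiplicities only. So $\xi+z^2$ is a square and $n=2$.
In $(\beta)$, the function $\xi+z^2$ has odd order at exactly two of the four points of $T'$ over the zeros of $g$,
and the same holds for its product with $z^2-1$.
Neither function is therefore a square, or $g$ times a square, in $\Omega(z)$. Hence $n=1$.
\end{proof}

\subsection{Conclusion}

The list of types, parts \textit{(i)}, \textit{(iii)}, \textit{(iv)} and the bound in \textit{(ii)} were established in \ref{ss:upper}.
By Proposition \ref{prop:three}, the three families of type $A_7+2A_1$ have pairwise non-isomorphic generic K3 covers.
They are thus distinct, even after forgetting the configuration of curves.
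This proves Theorem \ref{thm}. \qed

\end{document}
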